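# Adding the Weyl series to the trace formula: an exact result for the disk

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Weyl series of a billiard diverges, and its trace formula is only asymptotic, so it is unclear what their sum should mean. We settle this for the disk. The Weyl series and the full $\hbar$ expansion of every periodic orbit are Borel summable. Their Borel sums add up, in an absolutely convergent series, to the exact logarithm of the spectral determinant, with no remainder. This gives an exact periodic orbit formula for the fermionic grand partition function at every temperature and chemical potential. The spurious end-point terms of earlier treatments have an exact counterpart: they come from a tail of the resummed Weyl term at negative energy.

---

The thermodynamics of independent fermions in a quantum dot, a cluster or a trap is fixed by the one-particle level density. Semiclassical theory supplies two ingredients for it, a smooth Weyl series and a sum over periodic orbits [1,2]. Bhaduri, Whelan, Brack, Miller and Murthy [3] asked whether the two may be added inside a thermodynamic integral. For the disk they found that the leading-order trace formula [4] produces false contributions from the lower end of the energy integral. They proposed discarding these, and tested the rule numerically with a truncated Weyl series. We show here that, once each ingredient is Borel summed, the addition is exact and nothing has to be discarded.

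The disk has long been the test case for such questions. Its Weyl coefficients come from an integral over the order of Bessel functions [5]. Berry and Howls [6] conjectured, with numerical support, that periodic orbits govern their growth, and $\hbar$ corrections to the orbit terms were studied in [7]. The expectation that Borel summation should make trace formulas exact goes back to Balian and Bloch [1] and to Voros, and Cartier and Voros realized it on boundaryless surfaces of constant curvature [8]. Recent work includes local Gevrey bounds for heat kernels [9] and an exact eigenvalue count for the disk in terms of Bessel zeros [10]. Neither sums an orbit series. In the disk, infinitely many orbits accumulate at each multiple of the circumference, and we know of no earlier exact resummation in this setting. We borrow the expansion in powers of a reflection coefficient [11] and the link between the Weyl series and the exterior problem [12].

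Let $E_n$ be the Dirichlet eigenvalues of $-\nabla^2$ in the unit disk. Write $E=k^2$, $\theta=\arg k$ and $s=-ik$, and let $Q$ be the quadrant $0<\theta<\pi/2$. The function
$$F(k)=\sum_n\left[\ln(1-E/E_n)+E/E_n\right]\tag{1}$$
gives the counting function as $N(E)=-\pi^{-1}\operatorname{Im}F$, evaluated at $E+i0$. The one-body partition function has the expansion $Z(t)\sim 1/4t+\sum_{r\ge1}c_rt^{r/2-1}/\Gamma(r/2)$, with $c_1=-\pi/4$ and $c_2=1/6$. Since $F=-\int_0^\infty Z(t)(e^{-s^2t}-1+s^2t)\,dt/t$, along rays with $\operatorname{Re}s^2>0$ we have the Weyl series
$$F\sim\Phi_0-\sum_{r\ge3}\frac{2c_r}{r-2}\,s^{2-r},\qquad \Phi_0=\Big(\frac13-\frac{s^2}2\Big)\ln s-\frac{\pi s}{2}+A+Bs^2 .\tag{2}$$
The constants $A,B$ are real and do not affect $N$.

For complex angular momentum $\nu$ put
$$a=\frac{H^{(1)}_\nu(k)}{H^{(2)}_\nu(k)},\qquad z=e^{2\pi i\nu},\qquad b=za=a(-\nu).\tag{3}$$
An oriented orbit with $v\ge2$ reflections and winding number $1\le w\le v-1$ has length $L=2v\sin\gamma$, where $\gamma=\pi w/v$. For $k\in Q$ we assign to it the integral
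$$P_{vw}(k)=\frac{(-1)^{v+1}}{v}\int_{k\mathbb R}a^vz^w\,d\nu=\frac{(-1)^{v+1}}{v}\int_{\ell}a^v(z^w+z^{v-w})\,d\nu ,\tag{4}$$
where $\ell$ is the ray $\nu=xk$, $x\ge0$. We also define
$$\omega(\sigma)=\int_0^\infty\ln\Big[1+\frac{K_{i\rho}(\sigma)^2}{\pi^2|I_{i\rho}(\sigma)|^2}\Big]d\rho ,\tag{5}$$
$$\Phi(k)=\Phi_0+\frac1\pi\int_0^\infty\frac{\omega(\sigma)\,d\sigma}{\sigma+ik}.\tag{6}$$
Below, $C,c,M$ denote positive constants and $\varepsilon$ is small and positive. We prove four statements.

**(I)** For $\operatorname{Re}k>0$, $\Phi$ is the Borel sum of the Weyl series (2), and
$$c_r=\frac{r-2}{2\pi}\int_0^\infty\sigma^{r-3}\omega(\sigma)\,d\sigma\qquad(r\ge3).\tag{7}$$

**(II)** Each $P_{vw}$ continues analytically to $\operatorname{Re}k>0$. There it is the Borel sum of its own semiclassical expansion
$$P_{vw}\sim-\,i^v\,\frac{\sqrt{\pi\sin\gamma}}{v^{3/2}}\,(ik)^{1/2}e^{ikL}\Big(1+\sum_{n\ge1}\frac{d_n^{vw}}{k^n}\Big).\tag{8}$$
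The leading term contributes $L^{3/2}(8\pi)^{-1/2}v^{-2}E^{-1/4}\sin(kL+3\pi/4-3v\pi/2)$ to $dN/dE$. This is the trace formula used in [3,4].

**(III)** For every $k\in Q$, that is, for every $E$ in the upper half-plane,
$$\boxed{\,F(k)=\Phi(k)+\sum_{v=2}^\infty\sum_{w=1}^{v-1}P_{vw}(k)\,}\tag{9}$$
and the series converges absolutely. For large $|k|$ with $\varepsilon\le\theta\le\pi/2-\varepsilon$,
$$\sum_{v,w}|P_{vw}(k)|\le Ce^{-c|k|}.\tag{10}$$

**(IV)** Define the resummed Weyl counting function on the whole energy axis by $\bar N=-\pi^{-1}\operatorname{Im}\Phi$, so that
$$\bar N(k^2)=\frac{k^2}4-\frac k2+\frac16+\frac{k}{\pi^2}\int_0^\infty\frac{\omega(\sigma)\,d\sigma}{\sigma^2+k^2},\qquad \bar N(-\sigma^2)=\frac{\omega(\sigma)}\pi .\tag{11}$$
Let $n(E)=(1+e^{\beta E-\alpha})^{-1}$, and let $k_j\in Q$ satisfy $\beta k_j^2=\alpha+(2j+1)\pi i$. For all real $\alpha$ and all $\beta>0$, the grand partition function $Z_G=\prod_n(1+e^{\alpha-\beta E_n})$ obeys
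$$\ln Z_G=\beta\int_{-\infty}^\infty\bar N(E)\,n(E)\,dE+2\operatorname{Re}\sum_{v,w}\sum_{j\ge0}P_{vw}(k_j),\tag{12}$$
and the triple sum converges absolutely.

We first collect the classical asymptotics that we need [13]. Put
$$T=\frac{H^{(1)}_\nu(k)}{J_\nu(k)}=\frac{2e^{-i\pi\nu}}{i\pi}\,\frac{K_\nu(s)}{I_\nu(s)},\qquad\text{so that}\qquad a=\frac{T}{2-T}.$$
For $|\theta|\le\pi/2$ and $|\nu|\ge R=C(1+|k|^2)$, the power series and Stirling's formula give
$$f(\nu):=\ln\big[\Gamma(\nu+1)(k/2)^{-\nu}J_\nu(k)\big]+\frac{k^2}{4(\nu+1)}=O\Big(\frac{|k|^4}{|\nu|^2}\Big),\tag{13}$$
$$\ln T=\ln2-\frac{i\pi}2+2\nu\ln\frac{2\nu}{ek}+O\Big(\frac{1+|k|^2}{|\nu|}\Big).\tag{14}$$
These hold for $|\arg\nu|\le\pi-\varepsilon$ and $|\arg\nu|\le\pi/2-\varepsilon$ respectively. In the second region $a$ is close to $-1$.

Let $\Lambda=2i\int_\nu^k\arccos(u/k)\,du$ and $\eta=\sqrt{\nu^2+s^2}-\nu\operatorname{arsinh}(\nu/s)$. Debye's approximations are
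$$a=e^{\Lambda-i\pi/2}\,[1+O(1/k)],\tag{15}$$
$$\pi I_\nu(s)/K_\nu(s)=e^{2\eta}\,[1+O(1/\nu)].\tag{16}$$
The first holds for $|\theta|\le\pi/2$ and $\nu/k$ in a small complex neighborhood of any compact subset of $(-1,1)$. The second holds uniformly in $|s|$ when $|\arg\nu|$, $|\arg s|$ and $|\arg\nu-\arg s|$ are at most $\pi/2-\varepsilon$. For $k\in Q$ and $0\le\arg\nu\le\theta-\varepsilon$, it reads $\ln T=\ln 2-i\pi/2+\Lambda+O(1/\nu)$.

An exact formula also requires information at finite $k$. For $\operatorname{Re}s>0$, take $y(\tau)=K_\nu(se^\tau)$ on $\tau>0$. Alternatively take $y(\tau)=I_\nu(se^\tau)$ on $\tau<0$, with $\operatorname{Re}\nu>0$ or $\nu=0$. Bessel's equation gives
$$\mp y'(0)\overline{y(0)}=\int\Big[|y'|^2+(\nu^2+s^2e^{2\tau})|y|^2\Big]d\tau .\tag{17}$$
Suppose that $1,\nu^2,s^2$ lie in a closed half-plane through the origin, not all on its edge. Then $y(0)\neq0$. Moreover $sI_\nu'/I_\nu$, $-sK_\nu'/K_\nu$ and their sum $1/I_\nu K_\nu$ are positive combinations of $1,\nu^2,s^2$.

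If the three numbers lie in a cone of opening $\pi-\varepsilon$, these quantities are at most $CD/\varepsilon$ in modulus, where $D=1+|\nu|+|s|$. To see this, normalize $y(0)=1$, and let $\|y\|^2$ be the integral in (17) with $\nu^2,s^2$ replaced by their moduli. Then $\sin(\varepsilon/2)\|y\|^2\le|y'(0)|$. Testing the equation against $(1-D|\tau|)_+$ gives $|y'(0)|\le C\sqrt D\,\|y\|$, and the bound follows.

Next, if $0\le\theta\le\arg\nu\le\pi/2$, or if $\nu=0$ and $0\le\theta\le\pi/2$, then
$$H^{(2)}_\nu(k)\ne0,\qquad|a|\le e^{\pi\operatorname{Im}\nu-2\operatorname{Im}k}.\tag{18}$$
Indeed, let $u=\sqrt\zeta\,[\lambda_1H_\nu^{(1)}(\zeta)+\lambda_2H_\nu^{(2)}(\zeta)]$ be a nontrivial solution vanishing at $\zeta=k$. Follow it along $\zeta=k+\tau$, $\tau\ge0$. There $u''=(V-1)u$, and $V=(\nu^2-\frac14)/\zeta^2$ has $\operatorname{Im}V\ge0$. The flux $\operatorname{Im}(\bar uu')$ therefore increases from zero. Its limit is a positive multiple of
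$$|\lambda_1|^2e^{\pi\operatorname{Im}\nu-2\operatorname{Im}k}-|\lambda_2|^2e^{2\operatorname{Im}k-\pi\operatorname{Im}\nu}.$$
So $\lambda_1\neq0$. Since the two Hankel functions have no common zero, $H^{(2)}_\nu(k)\neq 0$ and $a=-\lambda_2/\lambda_1$, which proves (18).

On the imaginary $k$ axis, put $\varrho=e^{i\pi\nu}a$ and $U=\pi[I_\nu(\sigma)+I_{-\nu}(\sigma)]/2K_\nu(\sigma)$. The connection formulas give
$$1/\varrho=iU-\cos\pi\nu\quad(k=i\sigma),\qquad \varrho=-iU-\cos\pi\nu\quad(k=-i\sigma).\tag{19}$$
The function $U$ is even in $\nu$ and real on both axes. The first relation gives $|a|\le e^{\pi\rho}/\cosh\pi\rho\le2$ at $\nu=i\rho$. The second reads $a=-1-i\pi e^{-i\pi\nu}I_\nu/K_\nu$, so for $\nu\ge0$ it gives $|a|\le1+\pi I_0/K_0\le Ce^{2\sigma}$.

For real $\nu$ and $k$ we have $|a|=1$. Apply the Phragmén–Lindelöf principle in the first quadrant to $a(xk,k)$, which has exponential type by (18). Apply the maximum principle in the fourth quadrant to $ae^{-2ik}$ at fixed $\nu\ge0$, where $H^{(2)}_\nu$ has no zeros. The results are
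$$|a|\le2\quad(\nu\in\ell,\ 0\le\theta\le\tfrac\pi2),\qquad|a|\le Ce^{2|\operatorname{Im}k|}\quad(\nu\ge0,\ -\tfrac\pi2\le\theta\le0).\tag{20}$$
In particular the integrals (4) converge.

Both Borel summations rest on a form of the Cauchy–Heine argument [14]. Let $h$ be analytic in $\operatorname{Re}k>0$ and continuous up to the imaginary axis, except at $0$. Assume that $|h|\le C(|k|^{-1/2}+|k|^M)$ and that $\operatorname{Im}h(i\sigma)=O(e^{-c|\sigma|})$ as $\sigma\to\pm\infty$. Extend $h$ to the left by $\overline{h(-\bar k)}$. Cauchy's formula with subtractions gives, for some polynomial $p$,
$$h(k)=p(k)+\frac i\pi\int_{-\infty}^\infty\frac{\operatorname{Im}h(i\sigma)}{k-i\sigma}\,d\sigma=p(k)+\int_0^\infty e^{-ky}\hat h(y)\,dy .\tag{21}$$
Here $\hat h(y)=(i/\pi)\int e^{i\sigma y}\operatorname{Im}h(i\sigma)\,d\sigma$ is analytic in a strip around the real axis and bounded on that axis. Thus $h$ is the Borel sum of its asymptotic series throughout $\operatorname{Re}k>0$.

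We now split $F$ into two parts. Fix $k\in Q$. By (17), $J_\nu(k)\ne0$ for $-\pi/2<\arg\nu\le\theta$. We also have
$$1+a=2J_\nu/H^{(2)}_\nu,\qquad 1+b=2e^{i\pi\nu}J_{-\nu}/H_\nu^{(2)},$$
and (18) gives $|b|<1$ for $\theta\le\arg\nu\le\pi/2$. Hence $f$, continued from $f=0$ at $k=0$, is analytic in the half-plane $\theta-\pi\le\arg\nu\le\theta$.

The product formula for $J_m$ gives $F=\sum_{m\in\mathbb Z}f(|m|)$. By (13) we may apply the Abel–Plana formula with rotated contours:
$$F=2\int_0^\infty f\,d\nu+2\int_\ell\big[f(\nu)-f(-\nu)\big]\frac{z\,d\nu}{1-z}.\tag{22}$$
The bracket equals
$$\ln(1+a)-\ln(1+b)-2\nu\ln\frac s2+\ln\frac{\Gamma(1+\nu)}{\Gamma(1-\nu)}+\frac{s^2\nu}{2(1-\nu^2)},$$
with the logarithms continued from their principal values at $\nu=0$. Turning $\ell$ to the imaginary axis shows that the last three terms contribute $\frac16\ln s+A_1+B_1s^2$, with $A_1,B_1$ real. Define
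$$P=2\int_\ell\frac{z\ln(1+a)-\ln(1+b)}{1-z}\,d\nu .\tag{23}$$
The remaining part $W=F-P$ is then
$$W=\tfrac16\ln s+A_1+B_1s^2+2\int_0^\infty f\,d\nu+2\int_0^{i\infty}\ln(1+b)\,d\nu .\tag{24}$$
We shall show that $W$ is the Weyl term and that $P$ is the orbit sum.

Consider $W$ first. At $k=i\sigma$, only the last term of (24) is not real. From (19), at $\nu=i\rho$,
$$|1+b|^{-2}=1+\frac1{U^2+\sinh^2\pi\rho}=1+\frac{K_{i\rho}^2}{\pi^2|I_{i\rho}|^2}.$$
Therefore $\operatorname{Im}W(i\sigma)=-\omega(\sigma)$. The bound (18) gives $0<\omega\le(\pi/3)e^{-2\sigma}$.

To continue $W$ to the fourth quadrant, put $t=ik$ and
$$g(\nu)=f(-\nu)+\ln\frac{1-z}{1+b}=\ln\frac{2(t/2)^\nu K_\nu(t)}{\Gamma(\nu)}+\frac{t^2}{4(\nu-1)} .\tag{25}$$
Turn the first integral of (24) to the negative imaginary axis, and use $\int_0^{i\infty}\ln(1-z)\,d\nu=-i\pi/12$. This gives
$$W=\tfrac16\ln s-\frac{i\pi}6+A_1+B_1s^2-2\int_0^{i\infty}g\,d\nu .\tag{26}$$
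The singularity of $g$ at $\nu=0$ is logarithmic. At large $\nu$ we use $g=f(-\nu)+\ln(1-e^{i\pi\nu}J_\nu/J_{-\nu})$. For $|\nu|\ge R$ and $\pi/4\le\arg\nu\le\pi/2$, Stirling's formula gives
$$|e^{i\pi\nu}J_\nu/J_{-\nu}|\le C\,|et/2\nu|^{2\operatorname{Re}\nu}\,e^{-(2\arg t+\pi-2\arg\nu)\operatorname{Im}\nu}.$$
By (17) and (18), $K_{i\rho}(t)\ne0$ for $0<\arg t\le\pi$. So (26) is analytic in $\operatorname{Re}k>0$.

For $0<\arg t<\pi/2$, (17) allows us to turn the contour to $\arg\nu=\pi/4$. That integral is continuous up to $t>0$. There $g$ is real on the positive $\nu$ axis, and its only singularity for $\operatorname{Re}\nu>0$ is the pole at $\nu=1$. Hence $\operatorname{Im}\int g\,d\nu=-\pi t^2/4$. Since $\arg s=-\pi$,
$$\operatorname{Im}W=-\frac\pi3+\frac{\pi t^2}2=\operatorname{Im}\Phi_0\qquad(k=-it).$$

It remains to bound the growth of $W$. For $\theta>0$, Rayleigh's sum $\sum_lj_{\nu l}^{-4}=1/[16(\nu+1)^2(\nu+2)]$ over the zeros of $J_\nu$ bounds the first integral in (24) by $C|k|^4/\theta$. The second is bounded by (18).

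For $\theta<0$ we use the ray $\arg\nu=\pi/4$. On $|t|=1$, the integral of $|g|$ along it is bounded uniformly, because (17) and (18) exclude zeros for $0\le\arg t\le\pi/2$. For $|\nu|\le R$, integrate the bound $|tK_\nu'/K_\nu|\le C(1+|\nu|+|t|)/|\theta|$ radially from $|t|=1$. For $|\nu|\ge R$, use the estimates above.

In both cases $|W|\le C|\theta|^{-1}(|k|^{-1/2}+|k|^M)$. Averaging the subharmonic function $\ln|W|$ over disks of radius $|k|/2$ removes the factor $|\theta|^{-1}$.

Thus (21) applies to $W-\Phi_0$, and $W-\Phi$ is a polynomial. Below we prove, without using this paragraph or the preceding analysis of $W$, that $P$ is exponentially small on the ray $\theta=3\pi/8$. So $W$ has the expansion (2) on that ray. The polynomial must then vanish, and comparison of coefficients gives (7). This proves (I) and the identity $F=\Phi+P$.

We turn to the individual orbits. Set $h=i^{-v}(ik)^{-1/2}e^{-ikL}P_{vw}$. For $-\pi/2\le\theta\le0$, replace $\ell$ in (4) by the segment $[0,R]$ followed by a ray of direction $e^{i\pi/4}$. By (14), and because $H^{(2)}_\nu(k)\neq0$ for real $\nu$ and $k$, this continues $P_{vw}$ analytically. For $0\le\theta\le\pi/4$ we may likewise turn $\ell$ to that direction beyond $|\nu|=R$. Then (20) gives, in the closed right half-plane,
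$$|P_{vw}|\le C(1+|k|^2)\,e^{2v|\operatorname{Im}k|}.$$

For $0<\theta\le\pi/2$ put $\nu=k\cos\xi$. By (15), the integrand of the first integral in (4) is $(-i)^ve^{ik\mathcal L}[1+O(1/k)]$ away from $\nu=\pm k$, where
$$\mathcal L=2v(\sin\xi-\xi\cos\xi)+2\pi w\cos\xi .$$
This function has a single nondegenerate minimum, equal to $L$, at $\xi=\gamma$. The portions $|\nu/k|\ge1-\varepsilon$ are exponentially smaller, by (20) and the inequality $L<2\pi\min(w,v-w)$. Laplace's method gives $h\to-\sqrt{\pi\sin\gamma}\,v^{-3/2}$ along each such ray.

At $k=i\sigma$, (19) gives $\varrho=(iU)^{-1}[1+(a+b)/2]$. Both $a$ and $b$ are exponentially small for $|\nu/k|\le1-\varepsilon$. Since $a^vz^w=\varrho^ve^{i\pi(2w-v)\nu}$ and $U$ is real there, $P_{vw}$ equals $i(-i)^v$ times a real number, up to $O(e^{-(L+c)\sigma})$. Hence $\operatorname{Im}h(i\sigma)$ is exponentially small.

At $k=-i\sigma$, the poles of $a$ are zeros of $K_\nu(\sigma)$, and (17) places them at $\nu^2<-\sigma^2$. We may therefore shift the contour to the line $\operatorname{Im}\nu=-\sigma\cos\gamma$, bending its ends as before. On the right half of this line, (15), (16) and (19) give
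$$|a|\le C(1+e^{\operatorname{Re}\Lambda}),\qquad\Lambda=-i\pi\nu+2\eta(\nu,\sigma).$$
The exponent $\operatorname{Re}\Lambda$ decreases strictly to the right, with derivative $-2\operatorname{Re}\operatorname{arsinh}(\nu/\sigma)$. At the midpoint of the line $|e^{v\Lambda}z^w|=e^{L\sigma}$, whereas $|z^w|=e^{2\pi w\sigma\cos\gamma}$ is exponentially smaller. The left half follows from $\nu\to-\nu$, $w\to v-w$.

Up to $O(e^{(L-c)\sigma})$, only a short symmetric segment around the midpoint contributes. On it $a$ and $b$ are exponentially large, and $\varrho=-iU/[1+(a^{-1}+b^{-1})/2]$. The symmetry $\nu\to-\bar\nu$ makes the integral of $U^ve^{i\pi(2w-v)\nu}$ over this segment real. So $h(-i\sigma)$ is polynomially bounded, with exponentially small imaginary part.

We now have polynomial bounds for $h$ on the rays $\theta=0,\pm\pi/2$ and exponential type in between. Phragmén–Lindelöf gives a polynomial bound throughout, and $h=O(|k|^{-1/2})$ near $0$. So (21) applies, with $p$ equal to the constant found by Laplace's method. This proves (II).

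To sum the orbits, observe that for $|a|,|b|<1$,
$$\frac{z\ln(1+a)-\ln(1+b)}{1-z}=\sum_{p,q\ge1}\frac{(-1)^{p+q+1}}{p+q}\,a^pb^q .\tag{27}$$
With $v=p+q$ and $w=q$, termwise integration would turn (23) into $\sum P_{vw}$. But $|a|<1$ fails on part of $\ell$, and this is where the whispering gallery orbits cause difficulty. We construct a contour on which it holds everywhere.

The condition $|a|<1$ is equivalent to $\operatorname{Re}T<1$. For $k\in Q$, (17) shows that $T$ has no zeros or poles in the sector $S=\{\nu=xk+y:\ x,y\ge0\}$. Let $\varphi=\arg T$ be the continuous branch that equals $-\pi/2-\pi\nu$ when $\nu\ge0$ and $s>0$. We need three facts:

(a) $\varphi\ge-\pi/2-\pi y$ in $S$.

(b) If $\nu\ge0$ and $\varphi\ge-3\pi/2$, then $|a|<1$.

(c) Every zero of $H^{(2)}_\nu(k)$ in $S$ has $\varphi\le-2\pi$.

For real $\nu>0$, write $T=1-iG$ with $G=-Y_\nu/J_\nu$. As $k\to0$, $G$ is a positive multiple of $k^{-2\nu}[1+o(1)]$, and $kG'/G\to-2\nu$. Hence, near $k=0$,
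$$\arg G=-[2\nu+o(1)]\,\theta,\qquad\varphi=-\pi/2+\arg G+o(1).\tag{28}$$

To prove (a), use $\partial\ln T/\partial(s^2)=-1/(2s^2I_\nu K_\nu)$. By (17), $1/(s^2I_\nu K_\nu)$ is a positive combination of $1/s^2$, $\nu^2/s^2$ and $1$. For $\nu\in S$ all three lie in the closed upper half-plane. So $\varphi$ increases with $\operatorname{Re}E$ at fixed $\nu$ and $\operatorname{Im}E$.

Letting $\operatorname{Re}E\to-\infty$ gives $\varphi\ge-\pi/2-\pi\operatorname{Re}\nu$. For real $\nu$, this bound, the monotonicity and (28) show that the boundary values of $\varphi$ on $k>0$ are at least $-\pi/2$.

Now fix $x,y$ and consider $\varphi(xk+y,k)+\pi/2+\pi y$. It is harmonic in $Q$ and at least $-\pi x\operatorname{Re}k$. Its lower boundary limits are nonnegative on both axes, except possibly at the origin and at the isolated zeros of $J_{xk+y}(k)$. By Phragmén–Lindelöf it is nonnegative, which is (a).

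For (b), the case $\nu=0$ follows from (18), and $-3\pi/2\le\varphi\le-\pi/2$ implies $\operatorname{Re}T\le0$. Fix $\nu>0$, and suppose that a component of $\{k\in Q:\operatorname{Re}T>1\}$ has $\varphi>-\pi/2$. Recall that $\operatorname{Re}T=1+\operatorname{Im}G$. The component stays away from the whole boundary of $Q$:

- On the imaginary axis, $\varphi=-\pi/2-\pi\nu$.
- On the real axis $G'=-2/(\pi kJ_\nu^2)<0$, so $\operatorname{Im}G<0$ just above it, also near the poles.
- Near $0$, (28) and $\varphi>-\pi/2$ force $\arg G$ to be small and negative.
- Near infinity $|a|<1$, since $\partial_k\ln a\to2i$ and $|a|=1$ on the real axis.

This contradicts the maximum principle. So $\operatorname{Re}T\le1$ on the open set where $\varphi>-\pi/2$, and the open mapping theorem makes the inequality strict.

For (c), a zero of $H^{(2)}_\nu$ has $T=2$, so $\varphi\in2\pi\mathbb Z$. A zero with $\varphi\ge0$ cannot lie on $\ell$, by (18). It cannot lie on the real axis, by (b), nor escape to infinity, by (14). The number of such zeros is therefore constant on $Q$. Let $k\to1$, so that $S$ shrinks to the real axis. Since $H^{(2)}_\nu(1)$ has no real zeros, the number is zero.

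We can now build the contour. By (14), at large $|\nu|$ the function $\varphi$ increases with $\arg\nu$ and tends to $-\infty$ along the real axis. Choose $\varphi_0\in(-3\pi/2,-\pi)$ to be a regular value of $\varphi$, both in $S$ and on the real axis. By (a), the level set $\varphi=\varphi_0$ lies in $y\ge1/2$ and so misses $\ell$. It has no closed loops. It has exactly one unbounded arc, which is asymptotically horizontal and satisfies $\operatorname{Im}\nu\ge c|\nu|/\ln|\nu|$.

Let $\mathcal C$ be the lower boundary of the component of $\{\varphi>\varphi_0\}$ adjacent to $\ell$. It runs from $0$ to infinity along real segments and level arcs. On the segments $|a|<1$ by (b), and on the arcs $\operatorname{Re}T<0$. Hence $|b|\le|a|<1$ on all of $\mathcal C$.

Between $\ell$ and $\mathcal C$ we have $\varphi\ge\varphi_0$ by the minimum principle, so by (c) $a$ has no poles there. Also $1+a\ne0$ there, and $|b|<1$ by the maximum principle. We may therefore move (4) and (23) to $\mathcal C$. On $\mathcal C$ both logarithms are principal, and the singularities at $z=1$ are removable. Consequently
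$$\sum_{v,w}|P_{vw}|\le2\int_{\mathcal C}m\,|d\nu|,\qquad m=\frac{|b|}{1-|b|}\ln\frac1{1-|a|}.\tag{29}$$
Where $\operatorname{Re}T\le0$ we have $1-|a|\ge2/(4+|T|^2)$. On the unbounded arc, the logarithm in $m$ is therefore $O(|\nu|\ln|\nu|)$, while $|b|\le e^{-c|\nu|/\ln|\nu|}$. The integral in (29) is finite, so (27) may be integrated term by term. This gives $P=\sum P_{vw}$.

For the estimate (10), let $|k|$ be large and $\varepsilon\le\theta\le\pi/2-\varepsilon$. By the coarea formula, we can choose $\varphi_0$ so that the level arcs contribute at most
$$C\iint_{-3\pi/2<\varphi<-\pi}m\,|\nabla\varphi|\,d^2\nu$$
to (29). This region lies in $y\ge1/2$. Within a small fixed distance of it, $1,\nu^2,s^2$ lie in a cone of opening $\pi-c/D$. The bound following (17) gives $|\partial\ln T/\partial\ln k|\le CD^2$. Integrate radially from $|k|=1$, where (14) and compactness give $\ln T=O(D^2)$. With Cauchy's estimate we obtain $|\ln T|+|\nabla\varphi|\le CD^3$. Only exponential factors remain to be found.

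Where $x\ge1/2$ we have $|b|\le e^{-\pi\operatorname{Im}k}$. Beyond $|\nu|=R$, (14) gives in addition $|b|\le e^{-c|\nu|/\ln|\nu|}$.

Where $x\le1/2$, which includes the real segments, compute $\Lambda$ along the straight path from $\nu$ to $k$. The direction of this path lies in $[\theta,\pi)$, and $\arg\arccos(u/k)$ lies in $[0,\pi/2)$. So $\Lambda$ avoids the closed first quadrant. For $|\nu|\ge C|k|$ we have $\operatorname{Im}\Lambda\le-c|\nu|$, so by (16) these points have $\varphi<-3\pi/2$.

For $|\nu|\le C|k|$, homogeneity and compactness show that $\operatorname{Im}\Lambda\ge-C$ forces $\operatorname{Re}\Lambda\le-c|k|$. Using (15) near the segment $[0,k/2]$ and (16) elsewhere, we find $|a|\le e^{-c|k|}$ whenever $\varphi\ge-3\pi/2$. This proves (10), which is the bound on $P$ used earlier, and completes the proof of (III).

We finally compute the grand partition function, using the familiar evaluation at the poles of the Fermi function [15]. Integration by parts gives $\ln Z_G=\beta\int Nn\,dE$. Hence
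$$\ln Z_G-\beta\int_{-\infty}^\infty\bar Nn\,dE=-\frac\beta\pi\operatorname{Im}\int_{\mathbb R+i0}(F-\Phi)\,n\,dE .$$
The function $F-\Phi$ has only logarithmic singularities on the real axis. It grows polynomially away from the positive axis, along which $n$ decays exponentially.

Insert the factor $(1+E^2/X^2)^{-M}$, with $M$ a large integer and $X\in2\pi\mathbb N/\beta$. This factor is real on the axis and lets us close the contour upward. As $X\to\infty$, the residue at $iX$ vanishes by (10). The poles $E=k_j^2$ of $n$ have residue $-1/\beta$, and their contribution tends to $2\operatorname{Re}\sum_jP(k_j)$. Since $\arg k_j\to\pi/4$, (9) and (10) give (12) with absolute convergence. This proves (IV).

At fixed $\alpha$, the orbit sum in (12) is $O(e^{-c/\sqrt\beta})$ as $\beta\to0$. The whole power series of $\ln Z_G$ therefore comes from the first term, as argued in [3].

Equation (12) also locates the spurious terms. Suppose that the exact oscillating part $N-\bar N$ is integrated only over positive energies, as is usual. Then
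$$\beta\int_0^\infty(N-\bar N)\,n\,dE=2\operatorname{Re}\sum_{v,w,j}P_{vw}(k_j)+\frac{2\beta}\pi\int_0^\infty\sigma\,\omega(\sigma)\,n(-\sigma^2)\,d\sigma .\tag{30}$$
By (7), the last term has the small-$\beta$ expansion
$$2\sum_{r\ge2}\frac{c_{2r}}{\Gamma(r)}\,\beta^{r-1}\frac{d^{r-1}}{d\alpha^{r-1}}\ln(1+e^\alpha).$$
This is the exact counterpart of the end-point series discarded in [3], whose coefficients were computed from the leading-order trace formula. It is the contribution of $\bar N$ at $E<0$. Adding (30) to the full Weyl term counts that contribution twice, because at negative energy the oscillating part cancels it to give $N=0$.

Our proofs are specific to the Dirichlet disk, since they rely on separation of variables. They establish convergence of (9) off the real energy axis, which is all that positive temperature requires. We make no claim about convergence on the spectrum itself.

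In summary, the Weyl series and the trace formula of the disk can be added exactly. Each asymptotic series has a Borel sum, the sum over orbits converges absolutely, and the whispering gallery leaves no additional term. The resulting formula for the grand partition function holds at all temperatures and chemical potentials, provided that the Weyl term is integrated over negative as well as positive energies.

---

[1] R. Balian and C. Bloch, Ann. Phys. (N.Y.) **69**, 76 (1972); **85**, 514 (1974).

[2] M. V. Berry and M. Tabor, Proc. R. Soc. Lond. A **349**, 101 (1976).

[3] R. K. Bhaduri, N. D. Whelan, M. Brack, H. G. Miller and M. V. N. Murthy, arXiv:chao-dyn/9803015.

[4] S. M. Reimann, M. Brack, A. G. Magner, J. Blaschke and M. V. N. Murthy, Phys. Rev. A **53**, 39 (1996).

[5] K. Stewartson and R. T. Waechter, Proc. Camb. Phil. Soc. **69**, 353 (1971).

[6] M. V. Berry and C. J. Howls, Proc. R. Soc. Lond. A **447**, 527 (1994).

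[7] J. Main, K. Weibert and G. Wunner, arXiv:chao-dyn/9804038.

[8] A. Voros, Ann. Inst. H. Poincaré A **39**, 211 (1983); P. Cartier and A. Voros, C. R. Acad. Sci. Paris, Sér. I **307**, 143 (1988).

[9] S. Li, Y. Li and X. Tang, arXiv:2606.21909.

[10] M. Baur, arXiv:2611.38739.

[11] M. Sieber, H. Primack, U. Smilansky, I. Ussishkin and H. Schanz, J. Phys. A **28**, 5041 (1995).

[12] U. Smilansky and I. Ussishkin, J. Phys. A **29**, 2587 (1996).

[13] G. N. Watson, *A Treatise on the Theory of Bessel Functions* (Cambridge, 1944), Chs. 3, 8 and 15; F. W. J. Olver, *Asymptotics and Special Functions* (Academic, 1974), Chs. 6 and 10. The uniformity in (15) and (16) follows from the Liouville–Green error bound in Olver's Ch. 6, §11. For (15) the progressive paths are straight rays in the Liouville variable, and for (16) they are the real half-lines used in (17).

[14] W. Balser, *Formal Power Series and Linear Systems of Meromorphic Ordinary Differential Equations* (Springer, 2000).

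[15] K. Richter, D. Ullmo and R. A. Jalabert, Phys. Rep. **276**, 1 (1996).
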